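# Real Hochschild homology as a norm, and the classification of equivariant Loday constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindenstrauss, Richter and Zou identified the Real $D_{2m}$-Hochschild homology of a $D_2$-Tambara functor with a Loday construction on a $2m$-gon. We extend this from $D_2\le O(2)$ to every finite subgroup of every compact Lie group, and characterize the result by a universal property. We also prove that every natural transformation between box products of norms comes from a unique map of bisets. This classifies Loday constructions with arbitrary isotropy, and shows that Real Hochschild homology is the only one on the dihedral circle with $D_2$-Tambara coefficients. Finally, we compute $\pi_0\mathrm{THR}(\mathbb Z)^{D_{2m}}$ for all $m$.

## 1. Introduction

### Previous results

Let $D_{2m}=\langle r,s\rangle\le O(2)$, where $r$ is rotation by $2\pi/m$ and $s$ is a reflection. Put $D_2=\langle s\rangle$ and $D_2'=\langle rs\rangle$, and let $\varphi\colon D_2'\to D_2$ be the isomorphism. Angelini-Knoll, Gerhardt and Hill [AGH] define Real Hochschild homology as the homotopy groups of
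$$\underline{HR}^{D_{2m}}_\bullet(R)=B\big(N_{D_2}^{D_{2m}}R,\ N_e^{D_{2m}}i_eR,\ N_{D_2'}^{D_{2m}}\varphi^*R\big).$$
Here $i$ denotes restriction and $N$ the norm. For a Tambara functor $R$, the two module structures are the norms of the counits.

The main theorem of Lindenstrauss, Richter and Zou [LRZ, Theorem 5.4] identifies this object with a Loday construction on the $2m$-gon $P_{2m}$, for each $m$ separately. Their earlier construction [LRZ′] on a simplicial $G$-set needs a $G$-Tambara functor as input. In [LRZ, §4] they allow $H$-Tambara functors for several special patterns of isotropy groups.

For ring spectra, norms to compact Lie groups are studied in [BDS, BHM], and [AGH] shows that THR is the norm from $D_2$ to $O(2)$. An algebraic theory for cyclic groups acting on the circle is given in [BGHL].

The Mackey functor $\underline\pi_0^{D_{2m}}\mathrm{THR}(\mathbb Z)$ is computed in [AGH] for odd $m$; see also [DMP1] for odd prime powers. At the prime $2$, the description of $\pi_0$ of the dihedral fixed points by Witt vectors can fail [DMP2, Remark 4.9].

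### New results

Let $G$ and $H$ be finite groups. A **norm product** is a functor $\mathrm{Tamb}_H\to\mathrm{Tamb}_G$ isomorphic to
$$R\longmapsto N_{K_1}^G\alpha_1^*R\ \Box\cdots\Box\ N_{K_j}^G\alpha_j^*R,$$
where $K_i\le G$ and the $\alpha_i\colon K_i\to H$ are injective homomorphisms.

**Definition 1.1.** Let $X$ be a simplicial finite $G$-set. An **$H$-Loday construction on $X$** is a simplicial object $\mathcal L$ in the category of norm products and natural transformations, together with an isomorphism of simplicial $G$-rings
$$\mathcal L(\underline k)(G/e)\cong k^{\otimes X},$$
natural in the commutative ring $k$. Here $\underline k$ is the constant $H$-Tambara functor. Isomorphisms of Loday constructions must respect this identification.

So the terms have the form used in [LRZ], the structure maps are natural, and the construction extends the classical one. Nothing else is assumed about the structure maps.

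A map of simplicial Tambara functors is a *weak equivalence* if it is one at each orbit.

**Theorem A.** *Let $H$ be a finite subgroup of a compact Lie group $\Gamma$.*

1. *Restriction from simplicial $\Gamma$-Tambara functors (Definition 4.1) to simplicial $H$-Tambara functors has a left adjoint $N_H^\Gamma$.*

2. *Let $G\le\Gamma$ be finite, and let $|P|\cong\Gamma$ be any triangulation equivariant for left translation by $G$ and right translation by $H$. There is an $H$-Loday construction $\mathcal L_P$ on $P/H$ and, for every $H$-Tambara functor $R$, a natural weak equivalence*
$$\mathcal L_P(R)\xrightarrow{\ \simeq\ }i_GN_H^\Gamma R,\qquad \mathcal L_P(R)_n=\mathop{\Box}_{\sigma\in G\backslash P_n/H}N^G_{G\cap\gamma_\sigma H\gamma_\sigma^{-1}}\alpha_\sigma^*R .$$
*Here $\gamma_\sigma\in\Gamma$ is the barycentre of $\sigma$ and $\alpha_\sigma(g)=\gamma_\sigma^{-1}g\gamma_\sigma$.*

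3. *For $(\Gamma,H,G)=(O(2),D_2,D_{2m})$, one such triangulation has $P/H=P_{2m}$ and $\mathcal L_P\cong\underline{HR}_\bullet^{D_{2m}}$. Hence*
$$\underline{HR}_\bullet^{D_{2m}}(R)\simeq i_{D_{2m}}N_{D_2}^{O(2)}R\qquad\text{for all }m\ge1.$$

4. *Let $A$ be a connective cofibrant commutative $H$-ring spectrum, with norm $\Gamma\otimes_HA$. There is a natural map*
$$\underline\pi^G_j(\Gamma\otimes_HA)\to\pi_j\big(i_GN_H^\Gamma\underline\pi_0A\big).$$
*It is an isomorphism for $j=0$ and a surjection for $j=1$.*

The first sentence of (3) recovers [LRZ, Theorem 5.4]. The second says that the theories for all $m$ are restrictions of one universal object. No flatness assumption on $R$ is needed.

Throughout, a **biset** is a set with commuting *free* actions of $G$ on the left and $H$ on the right.

**Theorem B.** *Let $G$ and $H$ be arbitrary finite groups.*

1. *The category of norm products and all natural transformations is equivalent to the category of finite bisets.*

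2. *The groupoid of $H$-Loday constructions on $X$ is equivalent to the groupoid of $G$-equivariant principal $H$-bundles $P\to X$ such that $G$ acts freely on $P$.*

3. *If $X/G$ is connected, their isomorphism classes correspond to the conjugacy classes of homomorphisms $\pi_1(X_{hG})\to H$ that are injective on every isotropy group of $X$.*

**Corollary C.**

1. *Suppose that $|X|$ is $D_{2m}$-homotopy equivalent to the circle $O(2)/D_2$. Then $X$ has exactly one $D_2$-Loday construction up to isomorphism, and it is naturally weakly equivalent to $\underline{HR}_\bullet^{D_{2m}}$.*

2. *A one-dimensional $X$ with free action on its nondegenerate edges has an $H$-Loday construction if and only if each isotropy group embeds in $H$.*

3. *Let $\mathcal C$ be a conjugation-invariant set of subgroups of $G$ containing $e$. Every $X$ with isotropy in $\mathcal C$ has an $H$-Loday construction if and only if some homomorphism $G\to H$ is injective on every member of $\mathcal C$.*

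4. *For $H\le G$, the natural endomorphisms of $N_H^G$ form the group $C_G(H)$. The Weyl group action on $G/H$ lifts to a natural action on $N_H^G$ if and only if $H$ is a direct factor of its normalizer.*

Parts (3) and (4) show that two general statements of [LRZ], Theorem 4.5 and Lemma 3.6, need additional hypotheses. Section 5 gives counterexamples. Their dihedral theorem is unaffected, and our proof of it does not use these statements.

For the last result, let $\Omega$ be the Burnside Tambara functor and $\phi_K$ the mark homomorphism at $K$. Call a subgroup of $D_{2m}$ *dihedral* if it contains a reflection.

**Theorem D.** *For every $m\ge1$, $\underline{HR}_*^{D_{2m}}(\underline{\mathbb Z})$ is concentrated in degree zero, and*
$$\underline{HR}_0^{D_{2m}}(\underline{\mathbb Z})\cong\underline\pi_0^{D_{2m}}\mathrm{THR}(\mathbb Z)\cong\Omega/I.$$
*For $M\le D_{2m}$, the ideal $I(M)$ consists of the $a\in\Omega(M)$ such that, for all $K\le M$,*
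$$\phi_K(a)\in\begin{cases}0&K\text{ a group of rotations},\\ 2\mathbb Z&K\text{ dihedral of odd index in }M,\\ 4\mathbb Z&K\text{ dihedral of even index in }M.\end{cases}$$
*Restriction to $C_m=\langle r\rangle$ gives a square-zero extension*
$$0\to\bigoplus_{d\,:\,2d\mid m}\mathbb Z/2\to\pi_0\mathrm{THR}(\mathbb Z)^{D_{2m}}\to\Omega(C_m)\to0 .$$

The even case of Theorem D is the new one. As in [LRZ, Theorem 5.4], our coefficients are Tambara functors; we do not treat noncommutative $E_\sigma$-rings.

### Standard facts

We write $T(K)=T(G/K)$. Restriction, transfer and norm along a map $f$ are $f^*$, $\mathrm{tr}_f$ and $\mathrm{nm}_f$, and $c_g\colon T(K)\to T(gKg^{-1})$ is conjugation. For $y\in Y^K$, the map $y^*\colon T(Y)\to T(K)$ is restriction along $gK\mapsto gy$. For an injection $\alpha\colon K\to H$, we put $\alpha^*R=R(H\times_K-)$.

We use the following facts from [T], [S] and [U, §2 and Corollary 1.5].

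- **(F1)** $\mathrm{Tamb}_G$ is complete and cocomplete. Products and filtered colimits are levelwise, the coproduct is $\Box$, and $\Omega$ is initial. The norm $N_K^G$ is left adjoint to $i_K$.
- **(F2)** The functor $T\mapsto T(Y)$ is corepresented by a Tambara functor $\Omega[Y]$, with universal element $x$. The group $\Omega[Y](Z)$ is free abelian on the isomorphism classes of diagrams $Y\xleftarrow uE\xrightarrow vB\xrightarrow wZ$ of finite $G$-sets with $B$ transitive. Such a diagram represents $\mathrm{tr}_w\mathrm{nm}_vu^*x$.
- **(F3)** The norm $T(J)\to T(K)$ is additive modulo transfers from proper subgroups of $K$.

## 2. Tensoring with a biset

For a finite biset, the adjunction below is due to Nakaoka [N1]. We need an explicit form of it that is functorial in the biset.

For $p\in P$, let $G_p$ be the stabilizer of $pH\in P/H$. The equation $gp=p\alpha_p(g)$ defines an injective homomorphism $\alpha_p\colon G_p\to H$. Every pair consisting of a subgroup of $G$ and an injection of it into $H$ arises from a transitive biset in this way.

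First let $P$ be finite. For a finite $H$-set $U$, the map $u\mapsto[p,u]$ identifies $U$ with the fibre of $P\times_HU\to P/H$ over $pH$. On underlying sets, $P\times_H-$ is therefore a disjoint union of copies of the identity functor. Disjoint unions, pullbacks and exponential diagrams are detected on underlying sets, so $P\times_H-$ preserves them. Hence, for $T\in\mathrm{Tamb}_G$,
$$T^P(U)=T(P\times_HU)$$
is an $H$-Tambara functor.

A biset map $f\colon P\to Q$ is bijective on these fibres, so the naturality squares of $f\times_H-$ are pullbacks. By base change, restriction gives a Tambara map $f^*\colon T^Q\to T^P$.

For infinite $P$, put $T^P=\prod_OT^O$, the product over the orbits $O=GpH$. This is again functorial, since a biset map sends each orbit to an orbit.

**Lemma 2.1.** *The functor $T\mapsto T^P$ has the left adjoint*
$$P\otimes_HR=\mathop{\Box}_{p\in G\backslash P/H}N_{G_p}^G\alpha_p^*R .$$
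*A map $\psi\colon R\to T^P$ corresponds to the maps $\psi_p\colon\alpha_p^*R\to i_{G_p}T$ given at $K\le G_p$, with $L=\alpha_p(K)$, by*
$$R(L)\xrightarrow{\psi}T(P/L)\xrightarrow{(pL)^*}T(K).\tag{2.1}$$

*Proof.* We may assume that $P=GpH$. Write $U|$ for the restriction of an $H$-set along $\alpha_p$. Then $P\times_HU=G\times_{G_p}U|$, so $T^P(U)=(i_{G_p}T)(U|)$.

The unit $V\to(H\times_{G_p}V)|$ and the counit $H\times_{G_p}U|\to U$ have naturality squares that are pullbacks. Restriction along them therefore gives Tambara maps, and these satisfy the triangle identities. They exhibit $\alpha_p^*$ as left adjoint to $S\mapsto S((-)|)$. Composing with $N_{G_p}^G\dashv i_{G_p}$ proves the first claim. Taking $V=G_p/K$ gives (2.1). ∎

By adjunction, $P\otimes_HR$ is a functor of $P$. It takes disjoint unions to coproducts, and it is the filtered colimit of its values on the finite sub-bisets of $P$. The norm products are exactly the functors $P\otimes_H-$ with $P$ finite.

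Apply (2.1) to the unit of the adjunction. For all $p\in P$, $K\le G_p$ and $a\in R(\alpha_pK)$, we obtain a *symbol*
$$p\otimes a\in(P\otimes_HR)(K).$$
Formula (2.1) shows that a biset map $f$ sends $p\otimes a$ to $f(p)\otimes a$, and that:

- **(S1)** for each $p$, the assignment $a\mapsto p\otimes a$ is a map of $G_p$-Tambara functors out of $\alpha_p^*R$;
- **(S2)** $gph\otimes a=c_g(p\otimes c_ha)$.

These relations present $P\otimes_HR$. Indeed, suppose a family of elements of $T$ satisfies them. By Lemma 2.1, relation (S1) for a set of orbit representatives gives a unique map $P\otimes_HR\to T$. By (S2), this map has the prescribed value on every symbol.

**Lemma 2.2.** *Let $K\le G$, and let ${}_KP$ be $P$ regarded as a $(K,H)$-biset. The symbol-preserving map ${}_KP\otimes_HR\to i_K(P\otimes_HR)$ is an isomorphism.*

*Proof.* We may assume that $P$ is finite. By the proof of Lemma 2.1, the right adjoint of $i_K$ sends $S$ to $Y\mapsto S({}_KY)$. So both functors of $R$ have the right adjoint sending $S$ to $U\mapsto S({}_KP\times_HU)$.

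The resulting isomorphism is adjoint to the unit $R\to(P\otimes_HR)^P$ followed by restriction along $G\times_K(P\times_HU)\to P\times_HU$. By (2.1), it preserves symbols. ∎

For a simplicial biset $P$, define $\mathcal L_P(R)_n=P_n\otimes_HR$. Lemma 2.2 with $K=e$, together with (S2), gives
$$\mathcal L_P(\underline k)(G/e)\cong k^{\otimes P/H}.\tag{2.2}$$
Thus, if $P$ is degreewise finite, $\mathcal L_P$ is an $H$-Loday construction on $P/H$.

**Proposition 2.3.** *Let $f\colon P\to Q$ be a map of simplicial bisets which is a weak equivalence on $\Lambda$-fixed points for every $\Lambda\le G\times H$. Then $\mathcal L_P(R)\to\mathcal L_Q(R)$ is a weak equivalence for every $R$.*

*Proof.* Fix $K\le G$ and consider the functor $F(S)=(S\otimes_HR)(K)$ from bisets to abelian groups. On the essentially small category of finite bisets, choose a resolution
$$\cdots\to F_1\to F_0\to F\to0$$
by direct sums of functors $\mathbb Z[\mathrm{Hom}(S,-)]$ with $S$ finite. Each of these functors, and $F$, is the filtered colimit of its values on finite sub-bisets. So the resolution extends to an exact sequence on all bisets.

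The simplicial set $\mathrm{Hom}(S,P)$ is a finite product of fixed-point sets $P^\Lambda$. Hence every $F_i(P)\to F_i(Q)$ is a quasi-isomorphism. The first-quadrant double complexes $F_\bullet(P)$ and $F_\bullet(Q)$ therefore have quasi-isomorphic totalizations. These compute the homology of $F(P)$ and $F(Q)$. ∎

## 3. Rigidity: proof of Theorem B

We detect natural operations on geometric fixed points, in the manner of Burnside's marks. Put
$$\Phi^KT=T(K)\Big/\sum_{J<K}\mathrm{tr}_J^KT(J).$$
Let $Y$ be a finite $G$-set, and let $S\to Y$ be a map of finite $K$-sets. Define
$$n^K_S\colon T(Y)\to\Phi^KT$$
by restricting along $G\times_KS\to Y$ and then taking the norm along $G\times_KS\to G/K$.

We have $n^K_{S\sqcup S'}=n^K_S\cdot n^K_{S'}$. If $S$ is transitive, then $n^K_S$ is a ring homomorphism by (F3). For $y\in Y^K$, the map $n^K_{\{y\}}$ is $y^*$ followed by the quotient map.

**Lemma 3.1.**

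(a) *The elements $n^K_S(x)$, for the isomorphism classes of finite $K$-sets $S$ over $Y$, form a basis of $\Phi^K\Omega[Y]$. So this ring is polynomial on those with $S$ transitive.*

(b) *The maps $n^K_{\{z\}}\colon\Omega[Y](Z)\to\Phi^K\Omega[Y]$, for $K\le G$ and $z\in Z^K$, are jointly injective.*

(c) *Every ring homomorphism $T(Y)\to\Phi^KT$ natural in $T$ equals $n^K_S$ for a transitive $K$-set $S$ over $Y$, unique up to isomorphism.*

*Proof.* (a) In the basis (F2) of $\Omega[Y](G/K)$, the diagrams with $B\to G/K$ not bijective span exactly the ideal of proper transfers. The remaining diagrams correspond to finite $K$-sets over $Y$, by taking the fibre of $E$ over $eK$.

(b) Let $a\ne0$. Among the basis elements occurring in $a$, choose $b=(Y\leftarrow E\to B\to Z)$ with $|B|$ minimal. Choose $\beta\in B$, with stabilizer $K$, image $z\in Z$ and fibre $E_\beta$. For any basis element $b'=(Y\leftarrow E'\to B'\to Z)$, base change gives
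$$n^K_{\{z\}}(b')=\sum_{\beta'\in(B')^K,\ \beta'\mapsto z}n^K_{E'_{\beta'}}(x).$$

Suppose that $b'$ occurs in $a$ and that such a $\beta'$ exists. Then $g\beta\mapsto g\beta'$ is a surjection $B\to B'$ over $Z$, hence a bijection by minimality. If also $E'_{\beta'}\cong E_\beta$ as $K$-sets over $Y$, then $b'=b$. So the coefficient of $n^K_{E_\beta}(x)$ in $n^K_{\{z\}}(a)$ is a positive multiple of the coefficient of $b$ in $a$, and is nonzero.

(c) By (a) and the Yoneda lemma, the operation has the form $t\mapsto q\big((n^K_S(t))_S\big)$ for a unique integer polynomial $q$. Its variables $\xi_S$ are indexed by the transitive $S$.

Evaluate on the two universal elements of $\Omega[Y\sqcup Y]$. By (a), additivity and multiplicativity become the polynomial identities
$$q(\xi'+\xi'')=q(\xi')+q(\xi''),\qquad q(\xi'\xi'')=q(\xi')q(\xi'').$$
The first forces $q=\sum\lambda_S\xi_S$. The second says that the $\lambda_S$ are orthogonal idempotents of $\mathbb Z$. Preservation of $1$ gives $\sum\lambda_S=1$. So $q$ is a single variable. ∎

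**Proof of Theorem B(1).** We must show that $P\mapsto P\otimes_H-$ is fully faithful. A natural transformation $P\otimes_H-\Rightarrow Q\otimes_H-$ is equivalent to a Tambara map $\theta\colon T^Q\to T^P$ natural in $T$. Write $\theta_L\colon T(Q/L)\to T(P/L)$ for its value at $L\le H$. We show that $\theta=f^*$ for a unique biset map $f$.

*The underlying level.* By Lemma 3.1(c) with $K=e$, each $p\in P$ determines a unique $f(p)\in Q$ with $p^*\theta_e=f(p)^*$. We have $(gph)^*=c_g\,p^*c_h$, where $c_h$ is conjugation in $T^P$. Since $\theta_e$ commutes with $c_h$, uniqueness gives $f(gph)=gf(p)h$.

As $P$ is a free $G$-set, the maps $p^*$ are jointly injective on $T(P)$. Thus $\theta_e=f^*$, and $f$ is the only biset map with this property.

*The other levels.* Fix $L\le H$, $K\le G$ and $z\in(P/L)^K$. By Lemma 3.1(c),
$$n^K_{\{z\}}\,\theta_L=n^K_S$$
for a transitive $K$-set $S$ over $Q/L$.

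Let $\nu\colon T(Q)\to T(Q/L)$ be the norm. The maps $\theta$ and $f^*$ commute with norms and agree on the underlying level, so $\theta_L\nu=f^*\nu$. Hence
$$n^K_S\,\nu=n^K_{\{f(z)\}}\,\nu .$$
Base change for norms gives $n^K_S\nu=n^K_{S\times_{Q/L}Q}$, and likewise on the right. By Lemma 3.1(a),
$$S\times_{Q/L}Q\ \cong\ \{f(z)\}\times_{Q/L}Q$$
as $K$-sets over $Q$. The two sides have $|S||L|$ and $|L|$ elements, so $S$ is a point. Its image in $Q/L$ must then be $f(z)$.

Thus $n^K_{\{z\}}\theta_L=n^K_{\{z\}}f^*$ for all $K$ and $z$. By Lemma 3.1(b), $\theta_L$ and $f^*$ agree on the universal element of $\Omega[Q/L]$. So they are equal. ∎

**Proof of Theorem B(2).** By part (1), a Loday construction on $X$ is isomorphic to $\mathcal L_P$ for a simplicial finite biset $P$. By (2.2), its additional datum is a natural isomorphism $k^{\otimes P/H}\cong k^{\otimes X}$.

Apply part (1) with both groups trivial. It shows that this isomorphism comes from unique bijections $P_n/H\cong X_n$. By uniqueness, these commute with the simplicial operators and with $G$. So the datum is exactly an identification $P/H\cong X$. In the same way, isomorphisms of Loday constructions are exactly biset isomorphisms over $X$. ∎

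**Proof of Theorem B(3).** Let $\mathcal E$ be the category of elements of $X$, regarded as a functor $\Delta^{op}\times G\to\mathrm{Set}$. Its nerve is the homotopy colimit of this functor, which is $X_{hG}$.

Taking fibres identifies equivariant principal $H$-bundles over $X$ with functors from $\mathcal E$ to the groupoid of right $H$-torsors. Such functors are classified by conjugacy classes of homomorphisms $\pi_1(X_{hG})\to H$.

The stabilizer of a simplex is a group of automorphisms in $\mathcal E$, so it maps to $\pi_1(X_{hG})$, canonically up to conjugacy. It acts freely on the fibre over that simplex if and only if its homomorphism to $H$ is injective. ∎

## 4. Norms to compact Lie groups: proof of Theorem A

Let $\Gamma_\bullet=\mathrm{Sing}\,\Gamma$. This is a simplicial group, and $\Gamma_n$ contains $\Gamma$ as the constant simplices. The next definition describes a Tambara functor on the finite subgroups of $\Gamma$ whose conjugation maps vary continuously.

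**Definition 4.1.** A **simplicial $\Gamma$-Tambara functor** $T$ consists of:

- a simplicial commutative ring $T(K)$ for each finite $K\le\Gamma$;
- simplicial restriction, transfer and norm maps for each inclusion of finite subgroups;
- a ring map $c_\gamma\colon T(K)_n\to T(K')_n$ whenever $\gamma\in\Gamma_n$ and $\gamma K\gamma^{-1}=K'$ in $\Gamma_n$, for finite $K,K'\le\Gamma$.

We require $c_{\gamma'}c_\gamma=c_{\gamma'\gamma}$, and $u^*c_\gamma=c_{u^*\gamma}u^*$ for each simplicial operator $u$. The $c_\gamma$ must commute with restrictions, transfers and norms. Finally, for each finite $G\le\Gamma$, the data belonging to subgroups and elements of $G$ must form a simplicial $G$-Tambara functor $i_GT$. Morphisms preserve all the structure.

For finite $\Gamma$ this is the usual notion.

**Proof of (1).** Let $R$ be a simplicial $H$-Tambara functor. For finite $K\le\Gamma$, regard $\Gamma_n$ as a $(K,H)$-biset and put
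$$N(K)_n=(\Gamma_n\otimes_HR_n)(K).$$
For $K\le G$, Lemma 2.2 identifies this with the value at $K$ of the corresponding $G$-Tambara functor. These identifications are transitive, because they preserve symbols. This defines restrictions, transfers and norms.

If $\gamma K\gamma^{-1}=K'$, left multiplication by $\gamma$ carries the $(K,H)$-biset $\Gamma_n$ to the $(K',H)$-biset $\Gamma_n$, along the conjugation isomorphism $K\cong K'$. It induces an isomorphism $c_\gamma$ with
$$c_\gamma(p\otimes a)=\gamma p\otimes a .$$
For $\gamma\in G$, this agrees with conjugation in the $G$-Tambara functor, by (S2). The remaining identities of Definition 4.1 hold because Tambara maps out of $\Gamma_n\otimes_HR_n$ are determined on symbols. So $N$ is a simplicial $\Gamma$-Tambara functor, and $a\mapsto1\otimes a$ is a map $R\to i_HN$.

Now let $\psi\colon R\to i_HT$ be given. A symbol $p\otimes a\in N(K)_n$ has $a\in R(L)_n$ with $pLp^{-1}=K$, and it equals $c_p(1\otimes a)$. Any extension of $\psi$ to $N$ must therefore satisfy
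$$p\otimes a\longmapsto c_p\psi(a).$$
By Definition 4.1, the elements $c_p\psi(a)$ satisfy (S1) and (S2). So the formula defines a map $(i_GN)_n\to(i_GT)_n$ for each $G$ and $n$. These maps commute with change of $G$, with simplicial operators and with all $c_\gamma$, since they do so on symbols. Hence $\psi$ extends uniquely, and $N=N_H^\Gamma R$. ∎

**Proof of (2).** For an $H$-Tambara functor $R$, regarded as a constant simplicial object, the construction gives $i_GN_H^\Gamma R=\mathcal L_{\mathrm{Sing}\,\Gamma}(R)$.

By a triangulation we mean a finite simplicial biset $P$ with an equivariant homeomorphism $|P|\cong\Gamma$. One exists by Illman's theorem for smooth actions of finite groups [I], followed by barycentric subdivision.

Realization and $\mathrm{Sing}$ commute with fixed points of finite groups. So Proposition 2.3 applies to $P\to\mathrm{Sing}\,\Gamma$ and gives the weak equivalence. A simplex has the same stabilizer in $G\times H$ as its barycentre, so the formula for $\mathcal L_P(R)_n$ is Lemma 2.1. ∎

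**Proof of (3).** Put $G=D_{2m}$ and $H=D_2$. Let $\rho_t$ be rotation by $t\pi/m$, and put $\zeta=\rho_1$. Then $\zeta s\zeta^{-1}=rs$, so $G$ and $G\zeta$ are sub-bisets of $O(2)$. Let $\widetilde P$ be the simplicial double mapping cylinder of
$$G\longleftarrow G\times H\longrightarrow G\zeta,$$
where the maps send $(g,h)$ to $gh$ and to $g\zeta h$.

The arcs $r^j\rho_t$ and $r^js\rho_ts=r^j\rho_{-t}$, for $0\le t\le1$, tile $SO(2)$. Their right translates by $s$ tile the other component. So $(g,h,t)\mapsto g\rho_th$ is an equivariant homeomorphism $|\widetilde P|\cong O(2)$, and $\widetilde P/H=P_{2m}$.

We have $\widetilde P_n=G\sqcup(G\times H)^{\sqcup n}\sqcup G\zeta$. At the points $1$, $(1,1)$ and $\zeta$, the pairs $(G_p,\alpha_p)$ are $(D_2,\mathrm{id})$, the trivial pair, and $(D_2',\varphi)$. Since $-\otimes_HR$ preserves coproducts,
$$\mathcal L_{\widetilde P}(R)=B\big(N_{D_2}^GR,\ N_e^Gi_eR,\ N_{D_2'}^G\varphi^*R\big).$$

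The two maps out of the middle term send $(1,1)\otimes a$ to $p\otimes a$, for $p=1$ and $p=\zeta$. Each is thus adjoint to the underlying level of the unit $\alpha_p^*R\to i_{G_p}N_{G_p}^G\alpha_p^*R$. The same is true of $N_{G_p}^G$ applied to the counit $N_e^{G_p}i_eR\to\alpha_p^*R$. So the module structures are those of $\underline{HR}_\bullet^{G}(R)$. The weak equivalence now follows from (2). ∎

**Proof of (4).** We use commutative orthogonal ring spectra with the positive complete model structure. As in [BDS, AGH], $\Gamma\otimes_HA$ is the coequalizer of $(\Gamma\times H)\otimes A\rightrightarrows\Gamma\otimes A$ in commutative rings, regarded as a genuine equivariant spectrum by change of universe. We need three standard facts.

- Geometric realization of commutative rings is computed on underlying spectra [EKMM, VII.3].
- Restrictions and norms preserve connective cofibrant commutative rings, and cofibrations of commutative rings are $h$-cofibrations [HHR; U, §3].
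- On connective cofibrant commutative rings, $\underline\pi_0$ takes norms and smash products to norms and box products [U, Theorem 1.2, Corollary 1.5 and §3].

Choose a triangulation $P$. By the first fact, $i_G(\Gamma\otimes_HA)=|P_\bullet\otimes_HA|$. Its $n$th term is the smash product of the spectra $N_{G_p}^G\alpha_p^*A$, for $p\in G\backslash P_n/H$. The degeneracies are inclusions of coproduct factors with cofibrant complement, hence $h$-cofibrations. So there is a first-quadrant spectral sequence
$$E^2_{j,l}=H_j\big(\underline\pi_l(P_\bullet\otimes_HA)\big)\ \Longrightarrow\ \underline\pi^G_{j+l}(\Gamma\otimes_HA).$$

Each $p\in P_n$ gives a $G_p$-equivariant ring map $\iota_p\colon\alpha_p^*A\to P_n\otimes_HA$, and $\iota_{gph}=g\,\iota_p\,h$. On $\underline\pi_0$ these maps satisfy (S1) and (S2). They define a map
$$P_n\otimes_H\underline\pi_0A\to\underline\pi_0(P_n\otimes_HA),$$
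natural in the biset, which is an isomorphism by the third fact. Thus $E^2_{j,0}=\pi_j\mathcal L_P(\underline\pi_0A)$. By (2), the edge homomorphism is the required map. ∎

## 5. Proof of Corollary C

**(1)** Put $G=D_{2m}$. Van Kampen's theorem gives $\pi_1((P_{2m})_{hG})=D_2*D_2'$. Exactly one homomorphism from this group to $D_2$ is injective on both factors. So $O(2)\to O(2)/D_2$ is the only equivariant double cover of the circle with free $G$-action on its total space.

Let $u\colon|X|\to O(2)/D_2$ be a $G$-homotopy equivalence. Pullback along $u$ and along a homotopy inverse give inverse bijections on isomorphism classes of equivariant double covers. Both preserve freeness of the action on the total space. Covers of $|X|$ are the same as simplicial covers of $X$. By Theorem B, $X$ has a unique Loday construction $\mathcal L_P$, where $|P|=u^*O(2)$.

If $\Lambda\le G\times D_2$ has image $K$ in $G$, then $|P|^\Lambda$ is the pullback of the covering $O(2)^\Lambda\to(O(2)/D_2)^K$ along the homotopy equivalence $u^K$. (This covering may have empty fibres.) So $|P|^\Lambda\to O(2)^\Lambda$ is a weak equivalence. Apply Proposition 2.3 to $P\to\mathrm{Sing}\,O(2)\leftarrow\widetilde P$.

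**(2)** The fundamental group of each component of $X_{hG}$ is the free product of a free group and the vertex stabilizers, one for each orbit in that component. Apply Theorem B(3).

**(3)** Given such a homomorphism $\lambda\colon G\to H$, take $P=X\times H$ with $g(x,a)h=(gx,\lambda(g)ah)$. The action of $G$ on $P$ is free.

Conversely, let $Y=\bigsqcup_{K\in\mathcal C}G/K$, and let $X=Y*G*G$ be the join of three discrete $G$-sets. Its set of isotropy groups is $\mathcal C$. It is simply connected, so $\pi_1(X_{hG})=G$. Apply Theorem B(3).

**(4)** The functor $N_H^G$ corresponds to the $(G,H)$-biset $G$. The endomorphisms of this biset are the maps $g\mapsto gc^{-1}$ with $c\in C_G(H)$. Such a map covers the action of $cH\in W_GH$ on $G/H$. So the Weyl action lifts if and only if $C_G(H)\to W_GH$ has a homomorphic section. A section is the same as a complement to $H$ in its normalizer that centralizes $H$. ∎

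**Two counterexamples.** Lemma 3.6 of [LRZ] asserts that $N_H^G$ always has a natural Weyl action. Their Theorem 4.5 uses this to construct Loday constructions whenever the isotropy groups are $e$ and conjugates of $H$. By Corollary C(3), natural constructions exist for all such $X$ exactly when $H$ has a normal complement in $G$.

- Let $G=\Sigma_3$ and $H=C_3$, and let $X$ be the Cayley graph of $G/H$, as in [LRZ, Example 4.6]. Then $\pi_1(X_{hG})=C_3\rtimes\mathbb Z$, with $\mathbb Z$ acting by inversion. Every homomorphism from this group to $C_3$ kills the isotropy group, so there is no $H$-Loday construction.

  The failure of the Weyl action can also be seen directly. Let $R$ be the fixed-point functor of $\mathbb F_8$, with Frobenius $F$. A generator of $H$ acts on $(N_H^GR)(G/e)=\mathbb F_8\otimes\mathbb F_8$ by $F\otimes F^{-1}$. This does not commute with interchanging the factors.

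- Let $G=C_4$ and $H=C_2$, and let $G/H$ act antipodally on $X=S^2$. Then $\pi_1(X_{hG})=C_4$. No homomorphism $C_4\to C_2$ is injective on $C_2$, so again there is no $H$-Loday construction.

## 6. The integers: proof of Theorem D

Put $G=D_{2m}$. A *Tambara ideal* is a family of ideals, indexed by the subgroups of $G$, that is closed under restriction, conjugation, transfer and norm. These are the kernels of Tambara maps, and one can form quotients by them [N2].

We use injectivity of the marks and the standard formula [Y]
$$\phi_K(\mathrm{nm}_M^{M'}a)=\prod_{g\in K\backslash M'/M}\phi_{g^{-1}Kg\cap M}(a).\tag{6.1}$$

**Step 1: reduction to an ideal.** For a subgroup $D$ generated by one reflection, put $x_D=2-[D/e]\in\Omega(D)$. Its marks are $\phi_e(x_D)=0$ and $\phi_D(x_D)=2$. Let $J$ be the Tambara ideal generated by all the $x_D$.

The $D$-Tambara functor $\underline{\mathbb Z}$ is the quotient of the Burnside functor by $x_D$. So there is at most one map $\underline{\mathbb Z}\to i_DT$, and it exists exactly when $x_D$ vanishes in $T(D)$. There is exactly one ring map $\mathbb Z\to T(e)$.

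Every reflection in $G$ is conjugate to $s$ or $rs$. By adjunction, every term of $\underline{HR}^G_\bullet(\underline{\mathbb Z})$ is therefore $\Omega/J$. A quotient of the initial object has only the identity endomorphism, so the simplicial object is constant.

The degree-zero linearization map of [AGH] is a natural isomorphism $\underline\pi_0^G\mathrm{THR}(A)\cong\underline{HR}_0^G(\underline\pi_0A)$ for connective $A$. Applied to $\mathbb S\to H\underline{\mathbb Z}$, it shows that the unit $\Omega\to\underline\pi_0^G\mathrm{THR}(\mathbb Z)$ is surjective with kernel $J$. We now prove $J=I$.

**Step 2: $I\subseteq J$.** For a dihedral subgroup $K\le M$, we have
$$|W_MK|=\gcd(2,[M:K]).\tag{6.2}$$
Indeed, write $M=\langle\rho,\tau\rangle$ and $K=\langle\rho^k,\tau\rangle$, with $\rho$ a rotation, $\tau$ a reflection and $k=[M:K]$. Then $\rho^j$ normalizes $K$ exactly when $k\mid2j$.

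Let $b_K^M\in\mathbb Q\otimes\Omega(M)$ have mark $2|W_MK|$ on the conjugates of $K$ and mark zero elsewhere. By (6.2), every element of $I(M)$ is an integer combination of the $b_K^M$. Comparing marks gives $b_K^M=\mathrm{tr}_K^Mb_K^K$. So it suffices to show that $b_K^K\in J(K)$, which we do by induction on $|K|$.

Choose $D\le K$ generated by a reflection. Its normal closure $K_0$ in $K$ is dihedral of index $1$ or $2$. By (6.1), the marks of $\mathrm{nm}_D^Kx_D$ vanish except on subgroups containing $K_0$. The mark at $K$ is $2$, and the mark at $K_0$ is $4$ if $K_0\ne K$. Hence
$$\mathrm{nm}_D^Kx_D=\begin{cases}b_K^K&K_0=K,\\ b_K^K+\mathrm{tr}_{K_0}^Kb_{K_0}^{K_0}&K_0\neq K.\end{cases}$$
This completes the induction.

**Step 3: $J\subseteq I$.** Since $x_D\in I(D)$, it suffices to show that $I$ is a Tambara ideal. Each $I(M)$ is an ideal, and closure under conjugation and restriction is immediate from the definition. Closure under transfer follows from $\mathrm{tr}_M^{M'}b_K^M=b_K^{M'}$.

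For norms, let $a\in I(M)$ and consider (6.1). If $K$ consists of rotations, every factor is zero. Let $K$ be dihedral. Every factor is even, so if there are at least two double cosets, the product is divisible by $4$.

If there is only one double coset, then $KM=M'$, so $[M:K\cap M]=[M':K]$. The single factor $\phi_{K\cap M}(a)$ is then zero or satisfies exactly the required congruence. Thus $I=J$.

**Step 4: the extension.** For $d\mid m$, put
$$K_d=\langle r^{m/d},s\rangle,\qquad K_d'=\langle r^{m/d},rs\rangle.$$
Every dihedral subgroup is conjugate to one of these, and $K_d$ is conjugate to $K_d'$ exactly when $m/d$ is odd.

Restriction $\Omega(G)\to\Omega(C_m)$ sends $[G/K_d]$ and $[G/K_d']$ to $[C_m/C_d]$, and sends $[G/C_d]$ to $2[C_m/C_d]$. So it is surjective, and its kernel $\widetilde I\supseteq I(G)$ is spanned by
$$u_d=2[G/K_d]-[G/C_d]\quad(d\mid m),\qquad \varepsilon_d=[G/K_d]-[G/K_d']\quad(2d\mid m).$$

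Identify $G/K_d$ with $\mathbb Z/(m/d)$, where $s$ acts by $j\mapsto-j$ and $rs$ by $j\mapsto1-j$. On $G/K_d'$ the corresponding actions are $j\mapsto-1-j$ and $j\mapsto-j$. The pair of marks $(\phi_{K_c},\phi_{K_c'})$ vanishes on $u_d$ and $\varepsilon_d$ unless $c\mid d$. For $c\mid d$ its values are:

| Element | $(\phi_{K_c},\phi_{K'_c})$ |
|---|---|
| $u_d$, with $m/d$ odd | $(2,2)$ |
| $u_d$, with $m/d$ even | $(4,0)$ |
| $\varepsilon_d$ | $(2,-2)$ |

All marks of elements of $\widetilde I$ are therefore even. It follows that $\widetilde I^{\,2}\subseteq I(G)$, and that $I(G)$ is the kernel of
$$(\phi_{K_c},\phi_{K_c'})_c\colon\ \widetilde I\longrightarrow\prod_{c\,:\,2c\mid m}(\mathbb Z/4)^2 .$$
By the table, the image lies in the $\mathbb F_2$-vector space $\prod_c\{(0,0),(2,2)\}$. The images of the $\varepsilon_d$ form a basis of this space, since their matrix is unitriangular for the divisibility order. Hence
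$$\widetilde I/I(G)=\bigoplus_{d\,:\,2d\mid m}\mathbb Z/2\cdot\varepsilon_d ,$$
and this ideal has square zero. ∎
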